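\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Def[1]{\emph{#1}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathcal{F}}
\newcommand\ii{\mathrm{i}}
\newcommand\ee{\mathbf{e}}
\newcommand\tq{\tilde q}
\newcommand\tA{\tilde A}
\newcommand\tB{\tilde B}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Basic hypergeometric series with rational sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask when a nonterminating basic hypergeometric series ${}_{r+1}\phi_r$ is a rational function of its base $q$.
If the parameters are real powers of $q$, or roots of unity times integer powers of $q$, we prove for every $r$ that this happens only when the series telescopes; otherwise the sum is transcendental.
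Thus telescoping accounts for all linear relations among contiguous series of either kind.
The statement becomes false when the two kinds of parameters are mixed.
We deduce a criterion for quasipolynomiality of partitions with fixed difference and restricted multiplicities, and a necessary condition for polynomial identities among series that are not contiguous.
\end{abstract}

\maketitle

Generating functions for partitions tend to arrive as infinite sums of rational functions \cite{andrews}, and occasionally such a sum collapses to a single rational function.
A good example is the generating function $P_t(q)$ for partitions whose largest and smallest parts differ by $t$.
With the notation $(a)_n := (1-a)(1-aq)\cdots(1-aq^{n-1})$, sorting by the smallest part gives
\begin{equation}\label{eq:Pt}
  P_t(q) = \frac{q^{t+2}}{(q)_{t+1}} \sum_{n \ge 0} \frac{(q)_n}{(q^{t+2})_n} \, q^{2n} \qquad (t \ge 1) \, .
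\end{equation}
For $t=1$ the coefficients count nondivisors, and the series is not rational.
For $t=2$ it is rational, and so is each of its tails:
\[
  \sum_{m \ge n} \frac{q^{2m+2}}{(1-q^m)(1-q^{m+1})(1-q^{m+2})} = \frac{q^{2n+2}}{(1-q^2)(1-q^n)(1-q^{n+1})} \, .
\]
Andrews, Beck, and Robbins \cite{abr} discovered that $P_t(q)$ is rational for all $t>1$.
Breuer and Kronholm \cite{breuerkronholm}, answering a question of Andrews, gave a geometric reason for the collapse, and more sums of this kind were found by Chern and Yee \cite{chern,chernyee}.

Our aim is to determine when a collapse is possible, for series with any number of parameters.
Write $\ee(v) := e^{2\pi\ii v}$ and $q^v := \ee(v\tau)$, where $\Im\tau>0$, and consider
\begin{equation}\label{eq:S}
  S := \sum_{n \ge 0} C(q^n) \, u_n \, , \qquad
  u_n := \frac{(a_1)_n \cdots (a_d)_n}{(b_1)_n \cdots (b_d)_n} \, z^n ,
\end{equation}
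where $d \ge 1$ and $C \in K[x]$.
The parameters and the field $K$ are of one of two types.
\begin{itemize}
\item[(I)] $a_i = q^{\alpha_i}$, $b_i = q^{\beta_i}$, and $z = \ee(\theta) \, q^\gamma$, with $\alpha_i, \beta_i$ real, $\gamma>0$, and $0 \le \theta<1$. Here $K$ is the field generated over $\CC$ by the real powers of $q$.
\item[(II)] Each of $a_i$, $b_i$, $z$ is a root of unity times an integer power of $q$, and the exponent in $z$ is positive. Here $K = \CC(q)$.
\end{itemize}
We always assume that no $a_i$ or $b_i$ is among $1, q^{-1}, q^{-2}, \dots$, so that every $u_n$ is defined and nonzero.
The choice $b_d = q$ and $C=1$ gives the series ${}_d\phi_{d-1}$ of \cite{gasperrahman}.
We say that $S$ \Def{telescopes} if there is a rational function $R \in K(x)$ with
\[
  \sum_{m \ge n} C(q^m) \, u_m = R(q^n) \, u_n \qquad \text{for all } n \ge 0 \, .
\]

\begin{theorem}\label{thm:main}
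For a series $S$ of type {\rm (I)} or {\rm (II)}, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ belongs to $K$;
\item[(b)] $S$ is algebraic over $K$;
\item[(c)] $S$ telescopes.
\end{itemize}
\end{theorem}

Condition (c) can be tested with the $q$-analogue of Gosper's algorithm \cite{gosper,koornwinder}.
That algorithm concerns indefinite sums, and by itself its failure says nothing about the value of an infinite series; by Theorem \ref{thm:main}, its failure proves that $S$ is transcendental.
For example, we will see in Corollary \ref{cor:explicit} that, unless $\alpha-\beta$ is a nonnegative integer (in which case we have a finite sum of geometric series),
\begin{equation}\label{eq:fine}
  \sum_{n \ge 0} \frac{(q^\alpha)_n}{(q^\beta)_n} \, q^{\gamma n} \in K
  \qquad \Longleftrightarrow \qquad \beta-\alpha-\gamma \in \{1, 2, 3, \dots\} \, .
\end{equation}
For \eqref{eq:Pt} this reads $t>1$, and for partitions with $k$ specified distances it is the hypothesis $t>k$ of \cite[Theorem 3]{abr}.

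Series whose corresponding parameters (including $z$) differ by integer powers of $q$ are \Def{contiguous}.
A $K$-linear combination of contiguous series is again of the form \eqref{eq:S}, and so every linear relation over $K$ among such series and the constant $1$ comes from telescoping.
The point is that this holds at every admissible value of the parameters, and not only at generic values.

The two types cannot be merged. Counting odd divisors in two ways gives
\[
  \sum_{n \ge 1} \left( \frac{q^n}{1-q^{2n}} - \frac{q^{2n-1}}{1-q^{2n-1}} \right) = 0 \, ,
\]
a series of the form \eqref{eq:S} in which the $a_i$ are $\pm q$ and $\pm q^{1/2}$, $b_i = q a_i$, and $z=q$.
It does not telescope: as a function of $x=q^n$, the summand has its four poles in different orbits of $x \mapsto qx$, whereas a difference $Y(x)-Y(qx)$ with one pole in a nonzero orbit has at least two there.
A second example follows Corollary~\ref{cor:explicit}.

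The closest earlier results that we know concern summands that are rational in $q^n$.
Zudilin \cite{zudilin}, Pupyrev \cite{pupyrev}, and B\'ezivin \cite{bezivin08} proved transcendence and independence theorems over $\CC(q)$ for $q$-zeta values and related Lambert series; the linear independence of the $q$-zeta values corresponds to $a_i=q$, $b_i=q^2$, $z=q$ above.
There is also a Diophantine theory for $q$-series whose terms decay like $q^{cn^2}$ (see, e.g., \cite{bezivin88,stihl}).
We do not treat such confluent series here.

The proof of Theorem \ref{thm:main} compares our series with series in the base $\ee(-1/\tau)$.
That the two are related through integrals with an unexpectedly large domain of analyticity is not a new idea.
See Bettin and Conrey \cite{bettinconrey} for divisor sums, Garoufalidis and Kashaev \cite{gk} for the factorization of such integrals into $q$-series, and especially Garoufalidis and Wheeler \cite{gw} for the general $q$-hypergeometric equation.
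Formula \eqref{eq:dual} below is a relation of this kind.
We derive it from scratch because we need a polynomial bound for its coefficients on a whole half-plane; this bound is what turns the relation into an independence theorem.

Put
\[
  w := 1/\tau \qquad \text{and} \qquad \tq^{\,\lambda} := \ee(-\lambda w) \, ,
\]
so that $\Im w<0$ and $|\tq|<1$.
Let $\FF$ be the field of fractions of the ring of functions of $w$ that are holomorphic and bounded by a power of $|w|$ on some half-plane $\Re w \ge W$.
It contains every convergent Puiseux series in $\tau$ (finitely many negative exponents are allowed), and hence every function algebraic over the field $K$ of type (I).
Linear relations over $\FF$ are understood to hold on a quadrant $\Re w>W$, $\Im w<0$, with $W$ large.

\begin{lemma}\label{lem:indep}
Let $\lambda_0<\dots<\lambda_r$ be real, and let $g_j$ be $\tq^{\,\lambda_j}$ times a power series in $\tq$ that converges for $|\tq|<1$ and has nonzero constant term.
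Then $g_0, \dots, g_r$ are linearly independent over $\FF$.
\end{lemma}

\begin{proof}
Suppose $\sum_j h_j g_j=0$ is a nontrivial relation.
After clearing denominators and dividing by a power of $w$, we may assume that all $h_j$ are holomorphic and bounded for $\Re w \ge W$.
Let $h$ be the first nonzero coefficient.
The relation shows that $h(W-\ii s) = O(e^{-cs})$ as $s \to +\infty$, for some $c>0$.
But a nonzero bounded holomorphic function on this half-plane satisfies
\[
  \int_{-\infty}^{\infty} \frac{\log|h(W-\ii s)|}{1+s^2} \, ds > -\infty
\]
(see, e.g., \cite[Chapter II, \S4]{garnett}), a contradiction.
\end{proof}

To the term $u_n$ in \eqref{eq:S} we attach the polynomials
\[
  A(x) := \prod_{i=1}^d (1-a_i x) \qquad \text{and} \qquad B(x) := \prod_{i=1}^d (1-b_i x/q) \, ,
\]
so that
\begin{equation}\label{eq:rec}
  B(q^{n+1}) \, u_{n+1} = z A(q^n) \, u_n \, .
\end{equation}
We call parameters of type (I) \Def{normalized} if
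\[
  0<\alpha_i \le 1 \, , \qquad 2<\beta_i \le 3 \, , \qquad \gamma > \delta := \sum_{i=1}^d (\beta_i-\alpha_i) \, .
\]
Every series of type (I) is contiguous to one with normalized parameters.
For such parameters let
\[
  \tA(y) := \prod_{i=1}^d \bigl(1-\ee(\alpha_i) y\bigr) \, , \qquad \tB(y) := \prod_{i=1}^d \bigl(1-\ee(\beta_i) y\bigr) \, ,
\]
and define $f_0 := g_0 := 1$ and, for $1 \le j \le d$,
\begin{equation}\label{eq:fg}
  f_j := \sum_{n \ge 0} q^{(j-1)n} u_n \, , \qquad
  g_j := \sum_{m \ge 1} \frac{\tA(\tq) \cdots \tA(\tq^{\,m-1})}{\tB(\tq) \cdots \tB(\tq^{\,m})} \, \ee(m\gamma) \, \tq^{\,(j-\theta)m} .
\end{equation}

\begin{proposition}\label{prop:dual}
For normalized parameters, $f_0, \dots, f_d$ and $g_0, \dots, g_d$ are two bases of the same vector space over $\FF$.
\end{proposition}

The proof needs a function that interpolates the terms of both series in \eqref{eq:fg}.
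Set $\delta_i := \beta_i-\alpha_i$, $\kappa_i := \frac12(\alpha_i+\beta_i-1)$, and
\[
  G_i(X) := \frac{\Gamma\bigl(X+\frac{1+\delta_i}{2}\bigr)}{\Gamma\bigl(X+\frac{1-\delta_i}{2}\bigr)} \, ,
  \qquad \text{so that} \qquad G_i(v+\kappa_i) = \frac{\Gamma(v+\beta_i)}{\Gamma(v+\alpha_i)} \, .
\]
For $\Re w>0$, with no condition on $\Im w$, define
\begin{align*}
  \psi_i(v) &:= G_i(v+\kappa_i) \prod_{m \ge 1} \frac{G_i(mw+v+\kappa_i) \, G_i(mw-v-\kappa_i)}{(mw)^{2\delta_i}} \, , \\
  \Psi(v) &:= \ee(-\theta v) \, q^{(\delta/2-\gamma)v} \, \psi_1(v) \cdots \psi_d(v) \, .
\end{align*}
(Up to elementary factors, $\psi_i$ is a quotient of two double sine functions, or quantum dilogarithms \cite{faddeev,ruijsenaars}.)
Whenever $v$ is the variable, we abbreviate
\[
  x := q^v = \ee(v/w) \, , \qquad y := \ee(v) \, , \qquad \eta := \Im v \, .
\]

\begin{lemma}\label{lem:psi}
The function $\Psi$ is meromorphic in $(v,w)$ and satisfies
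\begin{equation}\label{eq:shifts}
  \frac{\Psi(v+1)}{\Psi(v)} = \frac{B(qx)}{z A(x)} \, , \qquad
  \frac{\Psi(v+w)}{\Psi(v)} = \ee(-\gamma) \, \tq^{\,\theta} \, \frac{\tB(y)}{\tA(y)} \, .
\end{equation}
Moreover,
\begin{equation}\label{eq:psibound}
  \Psi(v) \prod_{i=1}^d \frac{\Gamma(v+\alpha_i)}{\Gamma(v+\beta_i)} \ll |y|^{-\theta} \, |x|^{-\gamma} \max(1,|x|)^\delta
\end{equation}
uniformly in each of the following ranges:
\begin{itemize}
\item[(i)] $-\frac32 \le \Re v \le 0$ and $\Re w \ge 4$;
\item[(ii)] $\Re v$ is bounded, $|\eta| \ge \frac12$, and $w$ lies in a sufficiently thin rectangle around a given compact interval of positive reals.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$ from $\alpha_i, \beta_i, G_i, \psi_i$ and put $u := v+\kappa_i$.
Since the two shifts in $G$ add up to $1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
  G(X) = X^{\delta_i} \bigl(1+O(|X|^{-2})\bigr) \, ,
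\end{equation}
uniformly for $\Re X \ge 1$, and also for $\Re X$ bounded below and $|\Im X| \ge \frac14$.
Hence the product defining $\psi$ converges locally uniformly.
The recurrence for $\Gamma$ and the product formula for the sine yield
\[
  \frac{\psi(v+1)}{\psi(v)} = \frac{v+\beta}{v+\alpha} \prod_{m \ge 1} \frac{(mw)^2-(v+\beta)^2}{(mw)^2-(v+\alpha)^2}
  = \frac{\sin \pi\tau(v+\beta)}{\sin \pi\tau(v+\alpha)} = q^{-\delta_i/2} \, \frac{1-q^\beta x}{1-q^\alpha x} \, .
\]
Under $v \mapsto v+w$ the product telescopes, and the reflection formula yields
\[
  \frac{\psi(v+w)}{\psi(v)} = \frac{G(-u)}{G(u)} \lim_{M \to \infty} \frac{G((M+1)w+u)}{G(Mw-u)}
  = \frac{\sin \pi(v+\beta)}{\sin \pi(v+\alpha)} = \ee\bigl(-\tfrac{\delta_i}{2}\bigr) \frac{1-\ee(\beta) y}{1-\ee(\alpha) y} \, .
\]
Multiplying over $i$ proves \eqref{eq:shifts}.

In range (i) we have $\Re(mw \pm u) \ge 4m-\frac32$ for all $m \ge 1$.
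In range (ii), $\Re(mw \pm u)$ grows linearly in $m$, and $|\Im(mw \pm u)| \ge \frac14$ for the finitely many $m$ for which it can be less than $1$.
In both ranges, then, \eqref{eq:stirling} applies to every factor and $\sum_m |mw \pm u|^{-2}$ is bounded.
As $\tau$ is bounded too,
\[
  \frac{\psi(v)}{G(u)} \ll \left| \frac{\sin \pi\tau u}{\pi\tau u} \right|^{\delta_i} \le e^{\pi\delta_i |\Im(\tau u)|} \ll \max\bigl(|x|,|x|^{-1}\bigr)^{\delta_i/2} ,
\]
and \eqref{eq:psibound} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
The leading exponents of $g_0, \dots, g_d$ are $0<1-\theta<\dots<d-\theta$, so these $d+1$ functions are independent over $\FF$ by Lemma \ref{lem:indep}.
It therefore suffices to write each $g_j$ with $1 \le j \le d$ as an $\FF$-linear combination of $f_0, \dots, f_d$.

We begin with the series
\[
  T(x) := \sum_{n \ge 0} \frac{x \, u_n}{x-q^n} \, ,
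\]
which satisfies a difference equation of a kind familiar from semiclassical orthogonal polynomials. Namely,
\begin{align*}
  B(qx) T(qx) - z A(x) T(x)
  &= \sum_{n \ge 0} \left( \frac{x B(q^n) \, u_n}{x-q^{n-1}} - \frac{x z A(q^n) \, u_n}{x-q^n} \right) \\
  &\quad + x \sum_{n \ge 0} \left( q \, \frac{B(qx)-B(q^n)}{qx-q^n} - z \, \frac{A(x)-A(q^n)}{x-q^n} \right) u_n \, .
\end{align*}
The first sum telescopes by \eqref{eq:rec}, and the difference quotients in the second are polynomials of degree less than $d$ in each of $x$ and $q^n$. Thus
\begin{equation}\label{eq:pearson}
  B(qx) T(qx) - z A(x) T(x) = \sum_{k=0}^d Q_k(x) \, f_k \, ,
\end{equation}
where $Q_0(x) = B(1) \, qx/(qx-1)$, and $Q_1, \dots, Q_d$ are polynomials of degree at most $d$ whose coefficients are polynomials in $q^{\pm1}, a_i, b_i, z$.
Define
\[
  F_j(v) := \frac{\Psi(v) \, y^j}{\tA(y)} \, , \qquad
  R_k(x) := \frac{Q_k(x)}{z A(x)} \, , \qquad
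  I_{jk}(w) := \int_{-\frac32-\ii\infty}^{-\frac32+\ii\infty} F_j(v) \, R_k(x) \, dv \, .
\]
We will show that $I_{jk} \in \FF$ and that
\begin{equation}\label{eq:dual}
  w \, \Psi(0) \, g_j = \sum_{k=0}^d I_{jk}(w) \, f_k \, .
\end{equation}
This will finish the proof, because $\Psi(0)$ is holomorphic, nonzero, and by \eqref{eq:psibound} bounded for $\Re w \ge 4$.

Let $\Re w \ge W_0 := \max\bigl(4, \frac{2\gamma}{1-\theta}\bigr)$, and let $\Sigma$ be the strip $-\frac32 \le \Re v \le -\frac12$.
At a zero of $1-\ee(\alpha_i) y$ in $\Sigma$, the number $v+\alpha_i$ is a nonpositive integer, and so $1/\Gamma(v+\alpha_i)$ vanishes there as well.
All other gamma functions in $\Psi$ have arguments with positive real part.
Hence $F_j$ is holomorphic on $\Sigma$.
On this strip $|y| = e^{-2\pi\eta}$ and $|x| \asymp e^{-2\pi\eta\Re\tau}$, and
\[
  \frac{1}{\tA(y)} \prod_{i=1}^d \frac{\Gamma(v+\beta_i)}{\Gamma(v+\alpha_i)} \ll \frac{(1+|\eta|)^\delta}{\max(1,|y|)^d} \, .
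\]
Since $1 \le j \le d$ and $\gamma \Re\tau \le \frac12(1-\theta)$, the bound \eqref{eq:psibound} gives, uniformly in $w$,
\begin{equation}\label{eq:Fbound}
  F_j(v) \ll (1+|\eta|)^\delta \times \begin{cases}
    e^{-\pi(1-\theta)\eta} & \text{ if } \eta \ge 0 , \\
    e^{-2\pi(\gamma-\delta)|\eta|\Re\tau} & \text{ if } \eta \le 0 .
  \end{cases}
\end{equation}
Next suppose $\Re v = -\frac32$ and $0<c \le 1$.
Then $v+c$ has distance at least $\frac12$ from $\ZZ w$, so $(v+c)\tau$ has distance at least $1/(2|w|)$ from $\ZZ$, and therefore
\[
  |1-q^c x| \gg \max(1,|x|) / |w| \, .
\]
Taking $c = \alpha_1, \dots, \alpha_d$ and $c=1$ shows that $R_k(x) \ll |w|^{d+1}$ on the line of integration.
Since $\gamma>\delta$ and $\Re\tau \ge |w|^{-2}$, the integral $I_{jk}$ converges locally uniformly and is $O(|w|^{d+2\delta+3})$ on the half-plane $\Re w \ge W_0$.
So $I_{jk} \in \FF$.

By analytic continuation, it is enough to prove \eqref{eq:dual} for $w = W-\ii s$, where $W>W_0$ is an integer and $s \ge 1$.
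We integrate $F_j(v) \, T(x)$ around $\Sigma$.
As a function of $v$, the series $T(x)$ has simple poles at the points $n-mw$ with $n \ge 0$ and $m \in \ZZ$, with residues $w u_n/(2\pi\ii)$.
Such a point lies in $\Sigma$ exactly when $n = mW-1$.
So there is one pole in $\Sigma$ for each $m \ge 1$, and none for $m \le 0$.
At this pole $y = \tq^{\,m}$, and by \eqref{eq:rec} and \eqref{eq:shifts}
\[
  u_n \Psi(n-mw) = \Psi(-mw) = \Psi(0) \, \ee(m\gamma) \, \tq^{\,-\theta m} \prod_{l=1}^m \frac{\tA(\tq^{\,l})}{\tB(\tq^{\,l})} \, .
\]
Thus $2\pi\ii$ times the sum of the residues is $w \, \Psi(0) \, g_j$.

On the two edges of $\Sigma$, and on the horizontal segments with $\eta \in (\ZZ+\frac12)s$, the point $v$ has distance at least $\frac12$ from $\ZZ+\ZZ w$.
Since $\sum_n |u_n|$ converges, $T(x)$ is bounded there, and by \eqref{eq:Fbound} the integrals over the horizontal segments tend to $0$.
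The residue theorem now gives
\[
  w \, \Psi(0) \, g_j = \int_{-\frac32-\ii\infty}^{-\frac32+\ii\infty} \bigl( F_j(v+1) \, T(qx) - F_j(v) \, T(x) \bigr) \, dv \, .
\]
By \eqref{eq:shifts} and \eqref{eq:pearson}, the integrand equals $F_j(v) \sum_k R_k(x) f_k$, which proves \eqref{eq:dual}.
\end{proof}

Proposition \ref{prop:dual} is all we need for type (I).
For type (II) we read \eqref{eq:dual} in the opposite direction.

\begin{proposition}\label{prop:roots}
Suppose that the normalized exponents $\alpha_i, \beta_i, \gamma$ are rational and $\theta=0$.
Then $g_0, \dots, g_d$ are linearly independent over the field of meromorphic functions on $\Im w<0$ that are algebraic over $\CC(\tq)$.
\end{proposition}

\begin{proof}
Let $N$ be a common denominator of the exponents and fix $W>W_0$.
We first show that $I_{jk}$ continues meromorphically to a thin open rectangle $U$ around the interval $[1/N, W]$.

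For $\Re v$ in a bounded set, the poles of the integrand $F_j(v) R_k(x)$ lie among finitely many points $v = \ell(w)$, each of the form $\ell(w) = c+mw$ with $c$ real and $m \in \ZZ$.
Take $U$ so thin that these points satisfy $|\eta|<\frac12$, that $R_k(x)$ is bounded for $|\eta| \ge \frac12$, and that \eqref{eq:psibound} holds in range (ii).
Cut the line of integration at $v_\pm := -\frac32 \pm \ii$.

The integral below $v_-$ is holomorphic on $U$, because the second estimate in \eqref{eq:Fbound} remains valid there.

Between $v_-$ and $v_+$, subtract from the integrand its principal parts at the points $\ell(w)$.
The remainder is holomorphic, and the principal parts are combinations of powers $(v-\ell(w))^{-r}$ with coefficients meromorphic on $U$.
The integral of such a power is either rational in $w$ or a branch of $\log(v_+-\ell(w)) - \log(v_--\ell(w))$.
The latter continues to $U$, since $v_+-\ell(w)$ and $v_--\ell(w)$ stay in the upper and lower half-plane, respectively.

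For the part above $v_+$, consider more generally
\[
  J(\rho) := \int_{v_+}^{v_+ + \ii\infty} \Psi(v) \, R_k(x) \, \rho(y) \, dv \, ,
\]
where $\rho \in \CC(y)$ has no poles in $|y|<1$ and vanishes to order $\nu \ge 1$ at $0$.
The integrand is $O\bigl(\eta^\delta e^{-2\pi(\nu-\gamma\Re\tau)\eta}\bigr)$.
So $J(\rho)$ converges on the part of $U$ where $\Re w>W_0$, and it is holomorphic on all of $U$ if $\nu$ is large.
For $w$ in that part, apply Cauchy's theorem to the vertical half-strip with corners $v_+$ and $v_+ + w$.
By \eqref{eq:shifts} the result is
\[
  \bigl(1-\ee(\nu w-\gamma)\bigr) J(y^\nu)
  = \ee(\nu w-\gamma) \, J\bigl( y^\nu (\tB/\tA-1) \bigr) + \int_{v_+}^{v_+ + w} \Psi(v) \, R_k(x) \, y^\nu \, dv \, .
\]
The last integral is holomorphic on $U$, and $y^\nu(\tB/\tA-1)$ vanishes to order greater than $\nu$.
Every $\rho$ is a multiple of $y^\nu$ plus a function of higher order, so downward induction on $\nu$ continues all $J(\rho)$ meromorphically to $U$.
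The case $\rho = y^j/\tA(y)$ completes the continuation of $I_{jk}$.

Thus \eqref{eq:dual} gives $g_j = \sum_k M_{jk} f_k$, for $0 \le j \le d$, on the lower half of $U$.
The matrix $M$ is meromorphic on $U$, and $\det M \not\equiv 0$ by Proposition \ref{prop:dual}.
Suppose that the $g_j$ satisfy a nontrivial linear relation with coefficients algebraic over $\CC(\tq)$.
Near $w = 1/N$ it turns into a nontrivial relation $\sum_k h_k(\tau) f_k(\tau) = 0$, valid on an upper half-disk centered at $\tau=N$, whose coefficients are convergent Puiseux series in $\tau-N$.
But the $f_k$ have period $N$ in $\tau$.
Hence $\sum_k h_k(\tau+N) f_k(\tau) = 0$ is a nontrivial relation over $\FF$, contradicting Proposition \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (c) implies (a), and (a) implies (b). Assume (b).

We first note that there is a term $u'_n$, contiguous to $u_n$, such that no nontrivial $K$-linear combination of the series
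\begin{equation}\label{eq:model}
  \sum_{n \ge 0} q^{(j-1)n} u'_n \qquad (1 \le j \le d)
\end{equation}
is algebraic over $K$.
For type (I), take normalized parameters and use Proposition \ref{prop:dual}.
For type (II), write the roots of unity in $a_i, b_i, z$ as $\ee(\alpha_i), \ee(\beta_i), \ee(\gamma)$ with normalized rational exponents, and give $u'_n$ the parameters $\ee(\alpha_i) q$, $\ee(\beta_i) q^2$, $\ee(\gamma) q$.
If we rename $\tq$ as $q$ and put $m=n+1$ in \eqref{eq:fg}, then $g_j$ becomes $\ee(\gamma) q^j/\tB(q)$ times \eqref{eq:model}, so Proposition \ref{prop:roots} applies.

Now form a third term $s_n$ from the parameters of $u_n$ and $u'_n$, choosing the smaller exponent for each $a_i$ and for $z$, and the larger exponent for each $b_i$.
Since $(aq)_n = (a)_n (1-aq^n)/(1-a)$, there are polynomials $D, D' \in K[x]$ with
\[
  u_n = D(q^n) \, s_n \qquad \text{and} \qquad u'_n = D'(q^n) \, s_n \, .
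\]
Let $A$, $B$, $z$ refer to $s_n$, and define a linear operator $L$ on $K[x]$ by
\begin{equation}\label{eq:L}
  (LY)(x) := B(x) Y(x) - z A(x) Y(qx) \, .
\end{equation}
By \eqref{eq:rec}, and because $s_n \to 0$,
\begin{equation}\label{eq:tele}
  \sum_{m \ge n} (LY)(q^m) \, s_m = B(q^n) Y(q^n) \, s_n \, .
\end{equation}
The lowest term of $L x^k$ is $(1-zq^k) x^k \ne 0$, so $L$ is injective.
Since $L$ raises degrees by at most $d$, its image has codimension at most $d$ in $K[x]$.

Let $V$ be the space of all $E \in K[x]$ for which $\sum_n E(q^n) s_n$ is algebraic over $K$.
By \eqref{eq:tele}, $V$ contains the image of $L$.
On the other hand, $D', xD', \dots, x^{d-1} D'$ are independent modulo $V$ by the choice of $u'_n$.
Hence $V$ equals the image of $L$.
By (b) we have $CD \in V$, so $CD = LY$ for some $Y \in K[x]$.
As $D(q^n) \ne 0$ for all $n \ge 0$, equation \eqref{eq:tele} says that $S$ telescopes, with $R = BY/D$.
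\end{proof}

In many cases Theorem \ref{thm:main} can be applied by inspection.

\begin{corollary}\label{cor:explicit}
Let $S$ be of type {\rm (I)} or {\rm (II)}, with $C \ne 0$ of degree less than $d$, and suppose that no quotient $a_i/b_j$ is among $1, q, q^2, \dots$.
Then $S$ is transcendental over $K$ unless
\begin{equation}\label{eq:balance}
  \frac{b_1 \cdots b_d}{a_1 \cdots a_d \, z} \in \{ q^d, q^{d+1}, q^{d+2}, \dots \} \, .
\end{equation}
If $d=1$ and \eqref{eq:balance} holds, then $S \in K$.
\end{corollary}

\begin{proof}
We follow Gosper's argument \cite{gosper}.
Let $L$ be the operator \eqref{eq:L} for $u_n$.
If $S$ is algebraic, then it telescopes, and $Y := R/B$ is a rational solution of $LY = C$.
Suppose $Y$ has a nonzero pole $c$ in the algebraic closure of $K$, and let $k_1 \le k_2$ be the smallest and largest $k$ for which $cq^k$ is a pole.
Since $LY$ has no poles, $B(cq^{k_2}) = A(cq^{k_1-1}) = 0$.
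This makes some $a_i/b_j$ equal to $q^{k_2-k_1}$, which we excluded.
A pole of order $k$ at $0$ would force $z = q^k$, and then the tails $R(q^n) u_n$ would not tend to $0$.
So $Y$ is a polynomial, say of degree $k$.
The coefficient of $x^{k+d}$ in $LY$ must vanish, which means that the quotient in \eqref{eq:balance} is $q^{k+d}$.

Conversely, if $d=1$ and this quotient is $q^{k+1}$, then $L$ maps the polynomials of degree at most $k$ injectively into themselves, and so its image contains $C$.
\end{proof}

This proves \eqref{eq:fine}.
It also shows that the failure of Theorem \ref{thm:main} for mixed parameters is not confined to Lambert series.
If three parameters in Rogers's ${}_6\phi_5$ summation \cite[(II.20)]{gasperrahman} are $-1$ and $\pm q^{1/2}$, then the infinite products cancel and we are left with
\[
  \sum_{n \ge 0} (1-aq^{2n}) \, \frac{(a)_n (-1)_n (q^{1/2})_n (-q^{1/2})_n}{(q)_n (-aq)_n (aq^{1/2})_n (-aq^{1/2})_n} \, a^n = 1+a \, .
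\]
For $a = q^{1/3}$ the quotient in \eqref{eq:balance} is $q^{7/3}$, and the argument just given shows that this series does not telescope.

We now return to partitions.
Let $M_0, \dots, M_t$ be sets of nonnegative integers, each eventually periodic with period $N$, such that $0 \notin M_0$ and $0 \notin M_t$.
Let $p(n; M_0, \dots, M_t)$ count the partitions of $n$ that have some smallest part $m$ and largest part $m+t$, and in which the multiplicity of $m+i$ lies in $M_i$ for every $i$.
The series $\varphi_i(x) := \sum_{k \in M_i} x^k$ is a polynomial divided by $1-x^N$, and for $\zeta^N = 1$ we put
\[
  c_{i,\zeta}(q) := \lim_{x \to \zeta} \Bigl( 1-\frac{x}{\zeta} \Bigr) \varphi_i(x) \, \prod_{l \ne i} \varphi_l(\zeta q^{l-i}) \, .
\]

\begin{corollary}\label{cor:partitions}
The function $p(n; M_0, \dots, M_t)$ agrees with a quasipolynomial for all large $n$ if and only if
\[
  c_{0,\zeta}(q) + c_{1,\zeta}(q) + \dots + c_{t,\zeta}(q) = 0 \qquad \text{whenever } \zeta^N = 1 \, .
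\]
Otherwise its generating function has the unit circle as a natural boundary.
\end{corollary}

For example, suppose that each of $m, m+1, \dots, m+t$ has to occur an odd number of times.
For both $\zeta = 1$ and $\zeta = -1$ the condition is
\[
  \sum_{i=0}^t \, \prod_{l \ne i} \frac{1}{q^{i-l}-q^{l-i}} = 0 \, .
\]
If $t$ is odd, the terms $i$ and $t-i$ cancel.
If $t$ is even, the term $i = t/2$ has smaller order at $q=0$ than all others.
So these partitions are eventually counted by a quasipolynomial precisely when $t$ is odd.

\begin{proof}[Proof of Corollary \ref{cor:partitions}]
The generating function is $\sum_{m \ge 1} \rho(q^m)$, where
\[
  \rho(x) := \prod_{i=0}^t \varphi_i(q^i x) = \rho_0(x) + \sum_{\zeta^N=1} \, \sum_{i=0}^t c_{i,\zeta}(q) \, \frac{q^i x}{\zeta-q^i x}
\]
and $\rho_0$ is a polynomial in $x$ without constant term.
This is a series of type (II), with $z=q$ and one pair of parameters $\zeta q$, $\zeta q^{t+2}$ for each $\zeta$.
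If $\sum_i c_{i,\zeta} = 0$ for all $\zeta$, then summing the partial fractions over $m$ gives a rational function whose poles are roots of unity, and so its coefficients are eventually quasipolynomial.

Conversely, if the generating function is rational, then Theorem \ref{thm:main} gives $\rho(x) = Y(x)-Y(qx)$ with $Y$ rational.
The residues of $\rho(x) \, dx/x$ along each orbit $\zeta q^{\ZZ}$ then add up to $0$, and these residues are the $-c_{i,\zeta}$.
The last assertion follows from the P\'olya--Carlson theorem \cite{carlson}: a power series with integer coefficients that converges in the unit disk is rational or has the unit circle as a natural boundary.
\end{proof}

Finally, our method says something about series that are not contiguous, and about relations that are not linear.
The proof of Theorem \ref{thm:main} shows that every series of type (I) is a $K$-linear combination of $f_0, \dots, f_d$ for suitable normalized parameters.
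By the $q$-binomial theorem, this includes the infinite products $(q^{\alpha+\gamma})_\infty/(q^\gamma)_\infty$.
Summation and transformation formulas among such series and products can thus be written as polynomial relations among the $f_j$.
These relations force relations with \emph{constant} coefficients among the $g_j$.

\begin{theorem}\label{thm:identities}
Take finitely many normalized parameter sets with $\theta=0$.
Let $\mathbf f$ be the list of all their series $f_j$ with $j \ge 1$, and let $\mathbf g$ be the corresponding list of the $g_j$.
Then for every $r$,
\begin{multline*}
  \dim_K \{ H \in K[\mathbf X] : \deg H \le r , \ H(\mathbf f) = 0 \} \\
  \le \dim_\CC \{ H \in \CC[\mathbf X] : \deg H \le r , \ H(\mathbf g) = 0 \} \, .
\end{multline*}
\end{theorem}

The right-hand side can be bounded by expanding a few terms.
For example, if $d=1$ and $(a,b,c) := (\ee(\alpha), \ee(\beta), \ee(\gamma))$, then
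\[
  \frac{g_1}{c \, \tq} = 1 + \sigma_1 \tq + \sigma_2 \tq^{\,2} + \bigl( \sigma_1 \sigma_2 + bc(1-\sigma_1) \bigr) \tq^{\,3} + \cdots ,
\]
where $\sigma_1 = b+c$ and $\sigma_2 = b^2+bc+c^2-ac$.
These coefficients determine the unordered pair $\{b,c\}$ and the product $ac$.
(If $\sigma_1 = 1$, then $|b| = |c| = 1$ forces $bc=1$.)
So two transcendental series of the form \eqref{eq:fine} can be linearly dependent over $K$ together with $1$ only if they have the same $\{\beta,\gamma\}$ and the same $\alpha+\gamma$ modulo $1$.
That is, they are contiguous, or become so after one application of the following case of Heine's transformation \cite[(6.3)]{fine}:
\[
  \sum_{n \ge 0} \frac{(q^\alpha)_n}{(q^\beta)_n} \, q^{\gamma n}
  = \frac{1-q^{\beta-1}}{1-q^\gamma} \sum_{n \ge 0} \frac{(q^{\alpha+\gamma-\beta+1})_n}{(q^{\gamma+1})_n} \, q^{(\beta-1)n} \qquad (\beta>1) \, .
\]

\begin{proof}[Proof of Theorem \ref{thm:identities}]
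By Proposition \ref{prop:dual}, the monomials of degree at most $r$ in $\mathbf f$ and those in $\mathbf g$ span the same space over $\FF$, say of dimension $\Delta$.
Since $K \subset \FF$, the monomials in $\mathbf f$ span a space of dimension at least $\Delta$ over $K$.
The $\CC$-span of the monomials in $\mathbf g$ consists of power series in $\tq$, and so it has a basis whose members have distinct orders at $\tq=0$.
By Lemma \ref{lem:indep} this basis remains independent over $\FF$, and hence it has exactly $\Delta$ elements.
Subtracting both dimensions from the number of monomials gives the inequality.
\end{proof}

\end{document}
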